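\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rea}{\mathrm{Re}}

\title{Strong compressibility of directional surface wave turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the principal Lyapunov exponent $\lambda_1$ of particles floating on random gravity waves of small steepness $\epsilon$. The sum of the exponents, $-\lambda$, is known to vanish in order $\epsilon^4$. It was inferred from this that $\lambda\ll\lambda_1$, so that the attractor of the floaters has dimension close to two. We find $\lambda_1$ in closed form for an arbitrary directional spectrum. It is positive and of order $\epsilon^4$ for three or more wave directions, and of order $\epsilon^5$ for two crossing trains. For waves with a broad band of frequencies and angular spread $\theta$, the inference fails when $\theta^2$ is of order $\epsilon$, and we obtain both exponents throughout this crossover. As the spread narrows, the Kaplan--Yorke dimension falls from two to one if the kurtosis of the angular distribution is at most three. If the kurtosis exceeds three, $\lambda_1$ turns negative and the floaters coalesce.
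\end{abstract}

\section{Introduction}

Matter floating on the sea collects in patches and streaks, and it is natural to ask which of these structures the waves can produce by themselves. At small scales the answer is given by the Lyapunov exponents $\lambda_1\geq\lambda_2$ of the surface flow, see \citet{FGV}. The combination $\lambda=-\lambda_1-\lambda_2$ is the growth rate of the density on a trajectory. It tells how fast the floaters cluster, while the kind of cluster depends on $\lambda_1$. If $\lambda_1>0$, the floaters approach a fractal with the Kaplan--Yorke dimension
\begin{equation}
D_{KY}=1+\frac{\lambda_1}{\lambda+\lambda_1}.\label{KY}
\end{equation}
If $\lambda_1<0$, then $D_{KY}=0$ and neighbouring floaters converge exponentially. This is known as path coalescence, see \citet{LeJan,WM}.

Random waves of small steepness $\epsilon$ were considered by \citet{BFS}, for Gaussian statistics and a velocity linear in the amplitudes. They found that the exponents appear in order $\epsilon^4$, where $\lambda$ vanishes for potential waves with a monotonic dispersion law. \citet{VFF} included the wave interactions. \citet{VF} treated the full nonlinear velocity of the free surface and showed that $\lambda=O(\epsilon^6)$. Assuming that $\lambda_1\propto\epsilon^4$ suffers no cancellation, they concluded that surface wave turbulence is weakly compressible, with $\lambda\ll\lambda_1$ and $D_{KY}\approx2$. They left the calculation of $\lambda_1$ open.

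Here we perform this calculation and determine when the conclusion holds. For a fixed directional spectrum, $\lambda_1$ is given in order $\epsilon^4$ by complete elliptic integrals, see (\ref{elliptic}). It is positive whenever waves of equal frequency travel in at least three directions, which establishes weak compressibility for such spectra. For two crossing trains the fourth order does cancel, and $\lambda_1\propto\epsilon^5$.

Our main result concerns waves that are spread by a small angle $\theta$ about one direction. We show that the compressibility is then governed by a parameter $\chi\propto\epsilon^2/\theta^4$, which need not be small however small the amplitude is. We find $\lambda_1$ for all $\chi$, see (\ref{main}) and (\ref{params}). At large $\chi$ one has $\lambda\gg|\lambda_1|$ and
\begin{equation}
\lambda_1\simeq2\pi\,(3-c_4)\,\theta^4\int\Omega^2F^2(\Omega)\,d\Omega,\label{intro}
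\end{equation}
where $F$ is the frequency spectrum of the slope and $c_4$ is the kurtosis of the angular distribution. For $c_4\leq3$ the exponent is positive at all $\chi$, and $D_{KY}$ tends to one. For $c_4>3$ there is a transition to coalescence.

Some of the ingredients are known. The fluctuating drift due to pairs of waves of equal frequency was used by \citet{HH} to find the diffusivity of one particle. Second-order Lagrangian solutions are due to \citet{Pierson} and \citet{NCG}, and \citet{BLP} continued the expansion for two waves. \citet{CDG} expressed the exponents of an anisotropic white-in-time flow through elliptic integrals. \citet{CLTT} showed that the exponent of a general $2\times2$ matrix white noise is given by a logarithmic derivative of a hypergeometric function. Formula (\ref{main}) is an instance of that fact, which we derive directly. What is new is the matrix noise that water waves generate, and the behaviour of $\lambda_1$ and $D_{KY}$ that follows from it.

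In the next Section we state the assumptions and reduce the separation of two floaters to a diffusion process. The drift velocity that drives this process is found in Section \ref{drift}. The exponent is calculated in Section \ref{calc}, and the results are discussed in Section \ref{disc}.

\section{The Lyapunov exponents of the slow drift}
\label{slow}

We consider irrotational gravity waves on deep ideal fluid. In the linear approximation the elevation is
\[
\eta=\Rea\sum_ja_je^{i\varphi_j},\qquad \varphi_j=\bs k_j\cdot\bs x-\Omega_jt,\qquad \Omega_j^2=gk_j,\qquad \bs k_j=k_j\bs e(\alpha_j),
\]
where $\bs e(\alpha)=(\cos\alpha,\sin\alpha)$. The spectrum is defined by
\begin{equation}
\tfrac12k_j^2\la|a_j|^2\ra\to F(\Omega)f(\Omega,\alpha)\,d\Omega\,d\alpha,\qquad \int f\,d\alpha=1,\qquad\int F\,d\Omega=\epsilon^2.\label{spectrum}
\end{equation}
We take $F$ continuous and supported in $[\Omega_{\min},\Omega_{\max}]$ with $\Omega_{\min}>0$. In estimates, a typical frequency and wavenumber serve as units.

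We work within weak turbulence theory, as do \citet{VF}. The statistics is homogeneous and stationary. The spectrum is regarded as given, and is sustained by forcing and damping whose direct effect on the floaters is neglected. The free amplitudes $a_j$ are Gaussian in the leading order, with the resonant interactions left in their slow evolution. Our results are the leading terms of the corresponding expansion in $\epsilon$, and we do not address its convergence.

Let $\bs v$ be the horizontal velocity on the surface. Following the idea of the Lagrangian mean \citep{AM}, we write the position of a floater as $\bs x+\bs\xi(\bs x,t)$, where $\dot{\bs x}=\bs u(\bs x,t)$. This requires
\begin{equation}
\partial_t\bs\xi+\bs u=\bs v(\bs x+\bs\xi,t)-(\bs u\cdot\nabla)\bs\xi.\label{glm}
\end{equation}
In each order the right-hand side is known from the lower orders. Using a smooth cut-off near the frequency $\Omega_{\min}/2$, we assign its slow harmonics to $\bs u$ and its fast harmonics to $\bs\xi$. The linear waves are fast, so that $\bs u=\bs u^{(2)}+\bs u^{(3)}+\dots$. No small denominators arise in $\bs\xi$, which is a small stationary field. Therefore $\bs u$ has the same Lyapunov exponents as $\bs v$.

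An infinitesimal separation $\bs r=(r_1,r_2)$ obeys $\dot{\bs r}=A\bs r$, where $A_{ij}=\partial u_i/\partial x_j$ is taken on the trajectory. The matrix $A$ is small compared with its inverse correlation time. On long times $\bs r$ is then a diffusion process \citep{Kh,PK} with the generator
\begin{equation}
\Lc=\mathcal D_{ijkl}\,r_jr_l\,\partial_i\partial_k+M_{ij}\,r_j\partial_i,\qquad
\mathcal D_{ijkl}=\frac12\int_{-\infty}^{\infty}\la A_{ij}(0)A_{kl}(t)\ra\,dt,\label{gen}
\end{equation}
where $\partial_i=\partial/\partial r_i$. In the leading order $\mathcal D$ may be evaluated at a fixed point, because the drift shifts the frequencies by $O(\epsilon^2)$ only. Thus only the harmonics of $\bs u$ with zero frequency contribute to $\mathcal D$.

The matrix $M$ need not be calculated. The displacement of a trajectory is a statistically homogeneous function of its starting point, so its gradient has zero mean. Hence $\la\bs r(t)\ra=\bs r(0)$ exactly. On the other hand (\ref{gen}) gives $\la\bs r(t)\ra=e^{Mt}\bs r(0)$, so that
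\begin{equation}
M=0\label{M}
\end{equation}
order by order. For the gradient of a homogeneous field, (\ref{gen}) and (\ref{M}) give $\lambda=\mathcal D_{ijji}=\mathcal D_{iijj}$, which is the Green--Kubo formula used by \citet{VF}.

When a part of $A^{(2)}$ vanishes at zero frequency, it has to be removed before higher orders are compared with the rest. If this part equals $\partial_tC$ with a stationary matrix $C=O(\epsilon^2)$, we substitute $\bs r=(1+C)\bs r'$. This preserves the exponents and the argument for (\ref{M}), and it replaces $A$ by
\begin{equation}
(1+C)^{-1}\left[A(1+C)-\partial_tC-(\bs u\cdot\nabla)C\right]=\left(A^{(2)}-\partial_tC\right)+A^{(3)}+O(\epsilon^4).\label{corr}
\end{equation}

\section{The drift velocity of the floaters}
\label{drift}

\subsection{Contribution of the pairs of waves}

In the first order, wave $j$ has the three-dimensional velocity $\frac12\Omega_ja_j(\bs e(\alpha_j),-i)e^{i\varphi_j+k_jz}+\mathrm{c.c.}$ It displaces a surface particle by $\bs\Xi=\frac12a_j(i\bs e(\alpha_j),1)e^{i\varphi_j}+\mathrm{c.c.}$ The second-order potential obeys $\phi^{(2)}_{tt}+g\phi^{(2)}_z=-\partial_t|\nabla\phi^{(1)}|^2$ at $z=0$, see \citet{LH}. By (\ref{glm}), $\bs u^{(2)}$ is the slow horizontal part of $\nabla\phi^{(2)}+(\bs\Xi\cdot\nabla)\nabla\phi^{(1)}$. It is therefore the slow part of $\sum_{j,l}\bs U_{jl}\,a_j\bar a_l\,e^{i(\varphi_j-\varphi_l)}$, where
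\begin{equation}
\bs U_{jl}=\frac{1+\cos\vartheta}{4}\left[\Omega_j\bs k_j+\Omega_l\bs k_l-\frac{2\Omega_j\Omega_l\,\omega\,\bs K}{g|\bs K|-\omega^2}\right].\label{pair}
\end{equation}
Here $\vartheta=\alpha_j-\alpha_l$, $\omega=\Omega_j-\Omega_l$ and $\bs K=\bs k_j-\bs k_l$. Since $g|\bs K|\geq|\omega|(\Omega_j+\Omega_l)$, the denominator is at least $g|\bs K|\Omega_{\min}/\Omega_{\max}$, and the kernel is bounded.

At $\omega=0$ the velocity is directed along the bisector $\beta=(\alpha_j+\alpha_l)/2$, and $\bs K$ is normal to it. The kernel of the gradient is then a pure shear,
\[
i\,\bs U_{jl}\otimes\bs K=\tfrac i2\,\Omega k^2\sin\vartheta\,(1+\cos\vartheta)\;\bs e(\beta)\otimes\bs e(\beta+\pi/2).
\]
In (\ref{gen}) the term $a_j\bar a_l$ contracts with $a_l\bar a_j$, and the time integral gives $\pi\delta(\omega)$. Using (\ref{spectrum}), we find that the pairs contribute
\begin{equation}
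\Lc_2=\int\mu(d\beta)\,(r_2\cos\beta-r_1\sin\beta)^2(\cos\beta\,\partial_1+\sin\beta\,\partial_2)^2.\label{L2}
\end{equation}
The measure $\mu$ on the shear directions, taken modulo $\pi$, is defined by
\begin{equation}
\int\Phi(\beta)\,\mu(d\beta)=\pi\int\Omega^2F^2d\Omega\iint d\alpha\,d\alpha'\,f(\Omega,\alpha)f(\Omega,\alpha')\sin^2\vartheta\,(1+\cos\vartheta)^2\,\Phi\Big(\frac{\alpha+\alpha'}2\Big),\label{mu}
\end{equation}
with $\vartheta=\alpha-\alpha'$. Shears preserve area, so $\lambda=0$ in order $\epsilon^4$, in agreement with \citet{VF}. We shall need the moments
\[
m_n=\int\cos^{4-n}\!\beta\,\sin^n\!\beta\;\mu(d\beta),\qquad n=0,\dots,4.
\]

The zero-frequency drift is in fact kinematic. At $\omega=0$ the kinematic boundary condition gives $\phi^{(2)}_z=\nabla_h\cdot(\eta\nabla_h\phi^{(1)})$, where $\nabla_h$ is the horizontal gradient. The kernel of this expression is proportional to $k_j^2-k_l^2=0$, so only the Stokes term remains. Consequently (\ref{L2}) and (\ref{mu}) hold with surface tension as well. They also hold at a finite depth $H$, with $1+\cos\vartheta$ replaced by $1+\coth^2(kH)\cos\vartheta$.

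\subsection{Contribution of the triads of waves}

The harmonics of $\bs u^{(3)}$ with zero frequency are $a_1\bar a_2\bar a_3e^{i\bs K\cdot\bs x}$ and their conjugates, where now
\[
\Omega_1=\Omega_2+\Omega_3,\qquad\bs K=\bs k_1-\bs k_2-\bs k_3,\qquad|\bs K|\geq k_1-k_2-k_3=2\Omega_2\Omega_3/g .
\]
The pairs that can be formed in such a product have the frequencies $\Omega_1$, $\Omega_2$ and $\Omega_3$. They are fast and do not enter $\bs u^{(2)}$. Hence the coefficient $\bs U$ of the harmonic is simply the steady velocity in the ordinary Lagrangian expansion for three waves. We need $\bs U$ to the first order in the angles $\alpha_j$, and we set $g=1$ until the result is stated.

We start with collinear waves, $\alpha_j=0$. Let $x+\zeta(x,t)$ be the complex position of a surface particle in the vertical plane. The pressure is constant along the surface, so the acceleration relative to free fall is normal to it. The complex velocity $\bar\zeta_t$ is the boundary value of a function that is analytic in the fluid and decays with depth, so Cauchy's theorem applies to it, cf.\ \citet{AFM}. The two conditions read
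\begin{align}
\Rea\left[(\zeta_{tt}+i)(1+\bar\zeta_x)\right]&=0,\label{dyn}\\
\left\la\bar\zeta_t\,(1+\zeta_x)\,e^{-iK(x+\zeta)}\right\ra_x&=0\quad\mbox{for all }K>0,\label{kin}
\end{align}
where the brackets denote the average over $x$. The first order is $\zeta^{(1)}=i\sum a_je^{i\varphi_j}$.

The quadratic term in (\ref{dyn}) vanishes, because $\zeta^{(1)}_{tt}\bar\zeta^{(1)}_x=i|\zeta^{(1)}_x|^2$. The quadratic term in (\ref{kin}) is $\bar\zeta^{(1)}_t(\zeta^{(1)}_x-iK\zeta^{(1)})$, which contains only differences of the phases. Thus $\zeta^{(2)}$ has no sum harmonics. For $\omega=\Omega_j-\Omega_l>0$, let $B_{jl}$ and $B'_{jl}$ be the coefficients of $a_j\bar a_le^{i(\varphi_j-\varphi_l)}$ in $\zeta^{(2)}$ and $\bar\zeta^{(2)}$. Equation (\ref{kin}) gives $-i\omega B'_{jl}=\Omega_lk_l$. Equation (\ref{dyn}) gives $(K-\omega^2)B_{jl}=(K+\omega^2)B'_{jl}$ with $K=\omega(\Omega_j+\Omega_l)$. Therefore
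\begin{equation}
B_{jl}=i\Omega_jk_l/\omega,\qquad B'_{jl}=i\Omega_lk_l/\omega.\label{B}
\end{equation}
As a check, the horizontal velocity $-i\omega(B_{jl}+B_{jl}')/2=k_l(\Omega_j+\Omega_l)/2$ coincides with (\ref{pair}) at $\vartheta=0$.

We now extract the harmonic $a_1\bar a_2\bar a_3$ from (\ref{kin}). A floater has no steady vertical velocity, so $\bar\zeta^{(3)}_t$ contributes $U_x$. The terms cubic in the first-order fields contain only one conjugated amplitude and do not contribute. The product of $\bar\zeta^{(2)}_t$ and $\zeta^{(1)}$ would require a sum harmonic. There remains $\bar\zeta^{(1)}_t(\zeta^{(2)}_x-iK\zeta^{(2)})$, and we obtain
\begin{equation}
U_x=-i\Omega_3k_3B_{12}-i\Omega_2k_2B_{13}=2\Omega_1k_2k_3.\label{Ux}
\end{equation}

The transverse component follows from the absence of vorticity. Let $\bs\Xi(\bs x,t)$ be the three-dimensional displacement of the surface particle, $\bs\Xi_h$ its horizontal part, and $\Psi$ the potential at the particle. Differentiating $\Psi$ with respect to the label $\bs x$ gives the exact relation
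\begin{equation}
\partial_t\bs\Xi_h=\nabla_h\Psi-\sum_m\partial_t\Xi_m\,\nabla_h\Xi_m.\label{weber}
\end{equation}
By reflection symmetry, the coefficients of the harmonics of $\Xi_x$ and $\Xi_z$ are even in the angles, and those of $\Xi_y$ are odd. They are smooth at $\alpha_j=0$, since none of the wavevectors or denominators involved vanishes there. To the first order in the angles, the sum in (\ref{weber}) is therefore $\frac12(\bar\zeta_t\nabla_h\zeta+\zeta_t\nabla_h\bar\zeta)$, with the collinear coefficients (\ref{B}) and the true wavevectors. Its harmonic $a_1\bar a_2\bar a_3$ has the coefficient
\[
\tfrac i2\Omega_3B_{12}(\bs k_1-\bs k_2+\bs k_3)+(2\leftrightarrow3)=-\Omega_1(k_2\bs k_3+k_3\bs k_2)-\tfrac12\Omega_1(k_2+k_3)\bs K.
\]
The term $\nabla_h\Psi$ is parallel to $\bs K$. It follows that $\bs U=\Omega_1(k_2\bs k_3+k_3\bs k_2)+c\bs K$ with a scalar $c$. Comparison with (\ref{Ux}) shows that $c$ vanishes for collinear waves. Being even in the angles, it is of the second order in them. We arrive at
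\begin{equation}
\bs U=2\Omega_1k_2k_3\Big(1,\ \frac{\alpha_2+\alpha_3}2\Big),\label{triad}
\end{equation}
with relative corrections quadratic in the angles. The steady drift of a triad is directed along the bisector of its two longer waves.

Let the waves be distributed symmetrically about the $x$ axis, with a small spread. The kernel of $\partial u_x^{(3)}/\partial x$ is $iK_xU_x=4i(\Omega_2\Omega_3/\Omega_1)k_1k_2k_3$. That of $\partial u_y^{(3)}/\partial x$ carries the additional factor $(\alpha_2+\alpha_3)/2$, which has zero mean. These two entries contribute to (\ref{gen}) the term
\begin{equation}
\Lc_3=\lambda\,r_1^2\left(\partial_1^2+s^2\partial_2^2\right),\qquad
\lambda=128\pi\iint\frac{\Omega_2^2\Omega_3^2}{(\Omega_2+\Omega_3)^2}F(\Omega_2+\Omega_3)F(\Omega_2)F(\Omega_3)\,d\Omega_2\,d\Omega_3.\label{L3}
\end{equation}
The numerical factor is the product of $\pi$ from the time integral, $16$ from the kernel, $8$ from (\ref{spectrum}), $2$ from the conjugate harmonic, and $1/2$ because the pair $2,3$ is unordered. The quantity $s^2$ is the mean of $(\alpha_2+\alpha_3)^2/4$ over the triads, weighted by the integrand of $\lambda$. We have $\lambda>0$ as soon as $F$ is positive on a band wider than an octave.

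\section{Calculation of the principal Lyapunov exponent}
\label{calc}

We shall see that in all the cases considered the generator reduces to
\begin{equation}
\Lc=m_0r_2^2\partial_1^2+q\,r_1^2\partial_2^2+(m_2+\lambda)r_1^2\partial_1^2+m_2r_2^2\partial_2^2-4m_2r_1r_2\partial_1\partial_2,\label{normal}
\end{equation}
with $m_0,q>0$ and $m_2,\lambda\geq0$. We first solve this problem exactly and then apply the solution to the waves.

\subsection{The exact solution}

Rescaling $r_2$ changes $m_0$ and $q$ but preserves $G=\sqrt{m_0q}$. We choose the scale so that $m_0=q=G$. The slope $z=r_2/r_1$ is a diffusion with the generator
\[
Q\,\partial_z^2+(Q'/2+\lambda z)\,\partial_z,\qquad Q=G(z^4+2\kappa z^2+1),\qquad\kappa=\frac{6m_2+\lambda}{2G}.
\]
It is non-degenerate on the circle of directions and has a unique stationary density. The solution with zero flux,
\[
p(z)\propto Q^{-1/2}\exp\int_0^z\frac{\lambda z'\,dz'}{Q(z')},
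\]
is even and decays as $z^{-2}$. It is thus regular on the circle and is the stationary density. The exponent $\lambda_1$ is the average of $\Lc\ln\|\bs r\|$ over $p$, for any smooth norm.

Suppose first that $\kappa=\cosh\tau>1$. We introduce
\[
z_\pm^2=e^{\pm\tau},\qquad h=Gz_-^2,\qquad\Delta=G(z_+^2-z_-^2)=6m_2+\lambda-2h,\qquad\nu=\frac{\lambda}{2\Delta}.
\]
Then $Q=G(z^2+z_-^2)(z^2+z_+^2)$ and $p=Z^{-1}(z^2+z_-^2)^{\nu-1/2}(z^2+z_+^2)^{-\nu-1/2}$. We use the norm $\|\bs r\|^2=r_1^2(z^2+z_-^2)$. Since $\Lc\ln|r_1|=-(Gz^2+m_2+\lambda)$, applying the generator of $z$ to $\frac12\ln(z^2+z_-^2)$ gives
\begin{equation}
\lambda_1=h-m_2+(\Delta-\lambda)\left\la\frac{z_-^2}{z^2+z_-^2}\right\ra.\label{avg}
\end{equation}
The substitution $z=z_+\tan\psi$ turns the normalization into Laplace's integral for the Legendre function,
\begin{equation}
Z=\frac1{z_+}\int_{-\pi/2}^{\pi/2}\left(\sin^2\psi+e^{-2\tau}\cos^2\psi\right)^{\nu-1/2}d\psi=\frac{\pi}{z_+}\,e^{-(\nu-1/2)\tau}\,\mathrm P_{\nu-1/2}(\cosh\tau).\label{Z}
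\end{equation}
This holds for arbitrary $z_\pm$ with $z_-/z_+=e^{-\tau}$. Because $\Delta-\lambda=-2\Delta(\nu-\frac12)$, the last term in (\ref{avg}) equals $-2\Delta z_-^2\,\partial\ln Z/\partial z_-^2=\Delta\,\partial_\tau\ln Z$, at fixed $z_+$ and $\nu$. Using $h+(\Delta-\lambda)/2=3m_2$, we find
\begin{equation}
\lambda_1=2m_2+2G(\kappa^2-1)\,\frac{\mathrm P'_{\nu-1/2}(\kappa)}{\mathrm P_{\nu-1/2}(\kappa)},\qquad
\kappa=\frac{6m_2+\lambda}{2G},\qquad\nu^2=\frac{\lambda^2}{16G^2(\kappa^2-1)}.\label{main}
\end{equation}
The prime is the derivative with respect to the argument. The series
\[
\mathrm P_{\nu-1/2}(\kappa)={}_2F_1\left(\tfrac12-\nu,\tfrac12+\nu;1;\tfrac{1-\kappa}2\right)
\]
involves $\nu$ only through $\nu^2(1-\kappa)$, which is regular at $\kappa=1$. Both sides of (\ref{main}) are therefore analytic in the parameters, and the formula holds for all $\kappa\geq0$.

The sign of $\lambda_1$ is seen best with another scale of $r_2$. We choose it so that $m_0=m$ and $q=m+\lambda$, where $m>0$ solves $m(m+\lambda)=G^2$. In polar coordinates $(r,\sigma)$, direct differentiation gives
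\begin{equation}
\Lc\ln r=(m-m_2)\cos^22\sigma+2m_2\sin^22\sigma.\label{convex}
\end{equation}
Thus $\lambda_1$ is a mean of $m-m_2$ and $2m_2$ with strictly positive weights. In particular,
\begin{equation}
\lambda_1>0\quad\mbox{whenever}\quad G^2\geq m_2(m_2+\lambda).\label{positive}
\end{equation}

\subsection{Waves with a fixed directional spectrum}

For a fixed $f$, the leading order of the generator is (\ref{L2}). It depends only on the tensor $\int\bs e^{\otimes4}\mu(d\beta)$, whose components are the $m_n$. The first factor in (\ref{L2}) is $(\bs e\times\bs r)^2$, so the generator keeps its form under linear maps of unit determinant. Such maps preserve the two classical invariants of the tensor,
\[
I=m_0m_4-4m_1m_3+3m_2^2=\tfrac12\iint\sin^4(\beta-\beta')\,\mu(d\beta)\mu(d\beta'),\qquad J=\det(m_{i+j})_{i,j=0}^2 .
\]

If $I=0$, all the shears are parallel and $\lambda_1$ vanishes in this order. If $I>0$, the form $T(\bs b)=\int(\bs b\cdot\bs e)^4\mu(d\beta)$ is positive definite. We then take the coordinates $\bs b\cdot\bs r$ and $\bs b'\cdot\bs r$ that minimize $T(\bs b)+T(\bs b')$ subject to $\bs b\times\bs b'=1$. The variations $\delta\bs b\propto\bs b'$ and $\delta\bs b'\propto\bs b$ give $m_1=m_3=0$, and the variation of the scale gives $m_0=m_4=G$. In these coordinates (\ref{L2}) is (\ref{normal}) with $\lambda=0$ and $q=m_4$, whatever the symmetry of the spectrum.

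We now have $I=G^2+3m_2^2$ and $J=m_2(G^2-m_2^2)$, where $0\leq m_2\leq G$ by the Cauchy--Schwarz inequality. The roots $e_1\geq e_2\geq e_3$ of
\[
4e^3-Ie+J=0
\]
are, in some order, $m_2$, $(G-m_2)/2$ and $-(G+m_2)/2$. A rotation by $\pi/4$ preserves the normal form and exchanges the first two, so we may assume $m_2=e_2$. Then $G=e_1-e_3$. At $\nu=0$ we have $\mathrm P_{-1/2}(\kappa)=(2/\pi)\mathrm K(w)$ with $w=(1-\kappa)/2$, and $d\mathrm K/dw=[\mathrm E-(1-w)\mathrm K]/[2w(1-w)]$. Here $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals with the parameter (squared modulus) $w$. Formula (\ref{main}) becomes
\begin{equation}
\lambda_1=2\left[(e_1-e_3)\frac{\mathrm E(w)}{\mathrm K(w)}+e_3\right],\qquad w=\frac{e_1-e_2}{e_1-e_3}.\label{elliptic}
\end{equation}
By (\ref{positive}) this is strictly positive. Hence $\lambda_1\propto\epsilon^4$ if and only if $I>0$.

In deep water the weight in (\ref{mu}) vanishes only for parallel and antiparallel waves. Among three distinct directions at most one pair is antiparallel, and the bisectors of the pairs differ modulo $\pi$. Thus $I>0$ whenever $f$ contains three directions on a set of frequencies of positive measure where $F>0$. In that case the bound $\lambda=O(\epsilon^6)$ gives $2-D_{KY}=O(\epsilon^2)$. For isotropic waves $w=0$, and
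\[
\lambda_1=\frac{5}{32}\Lambda,\qquad\mbox{where}\quad\Lambda\equiv\pi\int\Omega^2F^2d\Omega .
\]

\subsection{Waves with a narrow directional spectrum}

Let $f=\theta^{-1}f_0(\alpha/\theta)$, where $f_0$ is even, decays rapidly and has unit variance. We denote its fourth and sixth moments by $c_4$ and $c_6$. We assume that the spectrum contains triads, so that $\lambda>0$ in (\ref{L3}), and consider the limit $\epsilon\to0$ at a fixed value of
\begin{equation}
\chi=\frac{\lambda}{\Lambda\theta^4}\propto\frac{\epsilon^2}{\theta^4}.\label{chi}
\end{equation}
Then $\theta^2\sim\epsilon$. The transverse dispersion, of order $\theta^2$, is much larger than the nonlinear frequency shift, of order $\epsilon^2$, as the Gaussian approximation requires.

To compare the terms we measure $r_2$ in units of $\theta$. The entries of $A$ become $A_{11}$ and $A_{21}/\theta$ in the first column, and $\theta A_{12}$ and $A_{22}$ in the second. Every harmonic has $K_y=O(\theta)$. Hence $\partial/\partial y$ and $v_y=\partial\phi/\partial y$ each bring a factor $\theta$, and by (\ref{glm}) so does $u_y$. In the $n$th order the first column is therefore $O(\epsilon^n)$ and the second is $O(\epsilon^n\theta^2)$.

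The largest term is the first column of $A^{(2)}$, with the kernel $i\bs U_{jl}K_x$. However,
\[
K_x=k_j\cos\alpha_j-k_l\cos\alpha_l=\omega\,(\Omega_j+\Omega_l)/g+O(\theta^2).
\]
The part proportional to $\omega$ is $\partial_tC$, where the first column of $C$ has the bounded kernel $-\bs U_{jl}(\Omega_j+\Omega_l)/g$ and the second column is zero. We remove this part by (\ref{corr}), which does not alter the harmonics of zero frequency. All the remaining second-order entries are $O(\epsilon^2\theta^2)=O(\epsilon^3)$. They are comparable to the first column of $A^{(3)}$, and everything else is $O(\epsilon^4)$.

By (\ref{pair}), the spectral densities of these terms vary on a frequency scale no smaller than $\theta$. Since $\theta\gg\epsilon^3$, the diffusion approximation applies. The quadratic and the cubic terms are uncorrelated for Gaussian amplitudes. The $O(\epsilon^4)$ remainder is negligible in $\mathcal D$, and its mean is accounted for by (\ref{M}). We conclude that $\Lc=\Lc_2+\Lc_3$ in the leading order. As $m_1=m_3=0$ by symmetry, this is (\ref{normal}) with
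\begin{equation}
q=m_4+\lambda s^2.\label{q}
\end{equation}

For small angles the weight in (\ref{mu}) is $4(\alpha-\alpha')^2$. Averaging it with $1$, $\beta^2$ and $\beta^4$ gives
\[
m_0=8\Lambda\theta^2,\qquad m_2=2(c_4-1)\Lambda\theta^4,\qquad m_4=\tfrac12(c_6-c_4)\Lambda\theta^6,
\]
while $s^2=\theta^2/2$. Thus $\lambda_1$ is given for all $\chi$ by (\ref{main}), where, in units of $\Lambda\theta^4$,
\begin{equation}
\lambda=\chi,\qquad m_2=2(c_4-1),\qquad G=2\sqrt{c_6-c_4+\chi}.\label{params}
\end{equation}
At $\chi\to0$ we recover (\ref{elliptic}) and $D_{KY}\to2$. At finite $\chi$ the ratio $\lambda_1/\lambda$ does not depend on $\epsilon$ in any other way, and the compressibility is not weak.

Let us determine the sign of $\lambda_1$. From (\ref{q}),
\begin{equation}
G^2-m_2(m_2+\lambda)=(m_0m_4-m_2^2)+\lambda\,(m_0s^2-m_2),\label{sign}
\end{equation}
where the first bracket is non-negative. Hence, by (\ref{positive}), $\lambda_1>0$ for all $\chi$ if $m_2\leq m_0s^2$.

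For the converse we let $\lambda\to\infty$ in (\ref{avg}), keeping the $m_n$ and $s$ fixed. The quantity $h$ is the smaller root of $h^2-(6m_2+\lambda)h+G^2=0$, so $h=m_0s^2+O(1/\lambda)$. It follows that
\[
\Delta-\lambda=6m_2-2h=O(1),\qquad\nu-\tfrac12=O(1/\lambda),\qquad\frac{z_-}{z_+}=\frac hG\simeq\sqrt{\frac{m_0s^2}{\lambda}}.
\]
The integrand in (\ref{Z}) lies between $1$ and $e^{-2\tau(\nu-1/2)}$, so it equals $1+O(\lambda^{-1}\ln\lambda)$ uniformly. To this accuracy $p$ is the Cauchy density of half-width $z_+$, and the average in (\ref{avg}) is $z_-/(z_-+z_+)$. We find
\begin{equation}
\lambda_1=m_0s^2-m_2+(6m_2-2m_0s^2)\sqrt{m_0s^2/\lambda}+O(1/\lambda).\label{large}
\end{equation}
Therefore $\lambda_1$ is negative for large $\chi$ if $m_2>m_0s^2$, and it is never negative otherwise. In this form the criterion also covers angular distributions that depend on the frequency. For the parameters (\ref{params}),
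\begin{equation}
\frac{\lambda_1}{\Lambda\theta^4}=2(3-c_4)+\frac{8(3c_4-5)}{\sqrt\chi}+O(1/\chi),\label{kurt}
\end{equation}
which gives (\ref{intro}).

We have shown the following. If $c_4\leq3$, then $\lambda_1>0$ at every $\chi$, and $D_{KY}$ passes from $2$ to $1$ as $\chi$ goes from zero to infinity. If $c_4>3$, then $\lambda_1$ is positive at small $\chi$ and negative at large $\chi$. Where it changes sign, $D_{KY}$ drops from $1$ to $0$. For $c_4$ slightly above $3$, (\ref{kurt}) places the transition at $\chi\simeq256/(c_4-3)^2$.

\subsection{Two crossing trains}

Finally, let the waves travel in the two directions $\pm\gamma$ only, with $0<\gamma<\pi/2$ fixed. We assume that the spectra $F_\pm$ of the two trains overlap and that at least one of them contains triads. The measure $\mu$ is concentrated at $\beta=0$, so that $m_2=m_4=0$, $I=0$ and
\[
m_0=2\pi\sin^22\gamma\,(1+\cos2\gamma)^2\int\Omega^2F_+F_-\,d\Omega .
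\]
By (\ref{pair}), the kernels of all the entries of $A^{(2)}$ except $A_{12}$ are $\omega$ times a bounded function. We remove these entries by (\ref{corr}) and measure $r_2$ in units of $\epsilon^{1/2}$. Then $A^{(2)}_{12}$ and $A^{(3)}_{21}$ are both of order $\epsilon^{5/2}$, and all the other terms are $O(\epsilon^3)$. The leading generator is (\ref{normal}) with the coefficients $m_2$ and $\lambda$ set to zero and with
\[
q=\frac12\int_{-\infty}^\infty\la A^{(3)}_{21}(0)A^{(3)}_{21}(t)\ra\,dt\propto\epsilon^6 .
\]
This is a sum of non-negative contributions of the triads. We do not evaluate those that mix the trains. By (\ref{Ux}), the triads within the trains already give $q\geq(\lambda_++\lambda_-)\sin^2\gamma\cos^2\gamma>0$, where $\lambda_\pm$ is the integral in (\ref{L3}) for $F_\pm$. Formula (\ref{main}) at $\kappa=\nu=0$ yields
\begin{equation}
\lambda_1=\left[\frac{2\mathrm E(1/2)}{\mathrm K(1/2)}-1\right]\sqrt{m_0q}\approx0.457\sqrt{m_0q}\ \propto\ \epsilon^5 .
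\end{equation}

\section{Discussion}
\label{disc}

We have calculated the principal Lyapunov exponent of floaters in weak wave turbulence and found the limits of weak compressibility. The estimate $\lambda/\lambda_1\sim\epsilon^2$ of \citet{VF} requires a spread of directions of order one. For a small spread it is replaced by $\lambda/\lambda_1\sim\epsilon^2/\theta^4$, which holds until the ratio reaches order one. The reason is that the stretching is produced by pairs of waves, whose shears weaken and become parallel as the spectrum narrows. The compression is produced by triads, and it survives in the collinear limit.

The appearance of the kurtosis has a simple meaning. Strong compression leaves only the transverse separation to grow or decay. Its rate $m_0s^2-m_2$ compares the angular variance of the drift due to the triads with that of the drift due to the pairs. Both drifts follow the bisector of two waves. The pairs, however, are weighted by the squared angle between the waves. For a Gaussian distribution the sum and the difference of two angles are independent, so the two variances coincide. A larger kurtosis tips the balance towards coalescence. The narrow limit of the $\mathrm{sech}^2$ distribution, which \citet{DHH} fitted to measured seas, has $c_4=21/5$ and lies on the coalescing side.

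The density $p(z)$ also gives the orientation of the stretched material elements. At finite $\chi$ they lie within an angle of order $\theta$ from the mean wave direction. When $\lambda_1>0$, the filaments of the attractor thus run along the waves, although no wind or vorticity is involved.

Let us make an estimate for the Phillips spectrum $F=\alpha_P/\Omega$ with $\Omega_{\max}\gg\Omega_{\min}$. One finds $\Lambda=\pi\alpha_P^2\Omega_{\max}$ and $\lambda=(64\pi/3)\alpha_P^3\Omega_{\max}$, so that $\chi=64\alpha_P/(3\theta^4)$. For $\alpha_P=0.0081$ and $\theta=0.3$ this gives $\chi\approx21$. For a Gaussian angular distribution, (\ref{convex}) then gives $0<\lambda_1<8\Lambda\theta^4$, that is $1<D_{KY}<1.3$. This angle is only moderately small, so the numbers are indicative. They do suggest that the crossover occurs at ordinary values of the spread. The process remains slow, with $1/\lambda\approx3\times10^4/\Omega_{\max}$, and in the sea it has to compete with currents, viscosity and rotation.

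We have treated the spectrum as given. Four-wave scattering sends energy to wide angles, and a narrow spectrum persists only if that energy is removed. A residual wide-angle background increases $m_4$, which by (\ref{sign}) widens the range where $\lambda_1$ is certain to be positive. The coalescence is therefore sensitive to the tails of the angular distribution. We have not shown that the change of sign of $\lambda_1$ is unique, nor have we treated the crossover for spectra that contain no triads. These questions remain open.

\end{document}
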